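\documentclass[times,sort&compress,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Mat\'ern Limit of Generalized Wendland Covariance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mat\'ern and generalized Wendland families are standard choices for modeling
spatial dependence with global and compact support, respectively. Bevilacqua,
Caama\~no-Carrillo and Porcu showed that a rescaled generalized Wendland correlation
tends uniformly to a Mat\'ern correlation as its shape parameter $\mu$ grows.
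This paper gives a short proof of their theorem. Once both models are written as
integrals against one kernel, the result follows from the inequality $1-x\le e^{-x}$
and the log-convexity of the gamma function. The argument uses no Fourier analysis,
no hypergeometric function and no convergence theorem, and it yields an explicit error
bound of order $1/\mu$. As a complement, we find the exact leading term of the error.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Likelihood inference and kriging for a Gaussian random field both rest on the choice of
a covariance function. The Mat\'ern family is the usual choice, because one of its
parameters tunes the smoothness of the field \cite{Stein}. Its covariance matrices are
dense, however. The generalized Wendland family \cite{Gneiting,BFFP} offers similar
control of smoothness together with a compact support, and hence sparse matrices.

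Bevilacqua, Caama\~no-Carrillo and Porcu \cite[Theorem~3]{BCP} connected the two
families. They let the support of the generalized Wendland model grow in a prescribed
way with its shape parameter $\mu$, and showed that the model tends uniformly to a
Mat\'ern model as $\mu\to\infty$. Their argument takes place in the frequency domain.
It passes to the limit in the ${}_1F_2$ series of the spectral density, computes the
total spectral mass through a Mellin transform, and returns to the correlations by
estimating a Hankel integral.

The limit has since been revisited. Emery and Alegr\'ia \cite{EA} obtained it within the
larger Gauss hypergeometric class, and Bevilacqua, Emery and Faouzi \cite{BEF} extended
the model to the roughest Mat\'ern fields. The work closest to this paper is that of
Emery, Bevilacqua and Porcu \cite[Proposition~4]{EBP}, who use a support proportional to
$\mu$ and also allow hole effects. They already argue in the spatial domain, writing the
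generalized Wendland function as a fractional integral (a mont\'ee) of a truncated
power. Their proof separates several ranges of smoothness. In the main range it first
derives pointwise convergence from estimates on the truncated power, and uniformity
comes afterwards.

This paper keeps the idea of working with such an integral and replaces the limiting
argument by a single comparison. The two integrands lie below a common exponential. The
gap between each integral and that of the exponential is largest at distance zero, where
it is known exactly, because both correlations equal one there. Thus no lower estimate
of the truncated power is needed, and there is no passage from pointwise to uniform
convergence. One estimate covers every smoothness allowed in \cite{BCP}, and it gives a
rate of convergence, which \cite{BCP} examined only numerically.

Section~\ref{sec:models} recalls the two models. Section~\ref{sec:main} contains the
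whole proof. Section~\ref{sec:speed}, which that proof does not use, determines the
exact speed of convergence. Section~\ref{sec:concl} concludes.

\section{The two covariance models}\label{sec:models}

Throughout, $r\ge0$ is a distance, $x_+=\max(x,0)$, and $\Gamma$ and $B$ are the gamma
and beta functions. Recall that $\log\Gamma$ is convex on $(0,\infty)$
\cite[\S5.5(iv)]{NIST}.

\subsection{The Mat\'ern Model}

For $\alpha,\beta>0$, the Mat\'ern correlation is given by $\M_{\alpha,\beta}(0)=1$ and
\[
\M_{\alpha,\beta}(r)=\frac{2^{1-\alpha}}{\Gamma(\alpha)}
\Big(\frac r\beta\Big)^{\alpha}\mathcal K_\alpha\Big(\frac r\beta\Big),\qquad r>0.
\]
The only fact we need about the modified Bessel function $\mathcal K_\alpha$ is its
classical integral \cite[10.32.8]{NIST}, which we write with $\alpha=\nu+1/2$:
\begin{equation}\label{eq:bessel}
\mathcal K_{\nu+1/2}(r)=\frac{\sqrt\pi\,(r/2)^{\nu+1/2}}{\Gamma(\nu+1)}
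\int_1^\infty (u^2-1)^{\nu}e^{-ru}\dd u,\qquad r>0,\quad \nu>-1/2.
\end{equation}

\subsection{The Generalized Wendland Model}

For $\nu,\mu,\delta>0$, the generalized Wendland function vanishes for $r\ge\delta$, and
\begin{equation}\label{eq:gw}
\GW_{\nu,\mu,\delta}(r)=\frac1{B(2\nu,\mu+1)}\int_{x}^1u\,(u^2-x^2)^{\nu-1}(1-u)^{\mu}\dd u,
\qquad x=\frac r\delta\in[0,1).
\end{equation}
For $\nu=0$ one sets $\GW_{0,\mu,\delta}(r)=(1-r/\delta)_+^{\mu}$. In both cases
$\GW_{\nu,\mu,\delta}(0)=1$. The function is positive definite in $\R^d$ when
$\mu\ge(d+1)/2+\nu$ \cite{BFFP}, although we shall not use this.

\section{From Compact to Global Support by One Comparison}\label{sec:main}

For $\nu\ge0$ and $\beta>0$, the model introduced in \cite{BCP} is
\begin{equation}\label{eq:phi}
\varphi_{\nu,\mu,\beta}=\GW_{\nu,\mu,\delta},\qquad
\delta=\beta\left(\frac{\Gamma(\mu+2\nu+1)}{\Gamma(\mu)}\right)^{1/(2\nu+1)}.
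\end{equation}
Both $\varphi_{\nu,\mu,\beta}(r)$ and $\M_{\nu+1/2,\beta}(r)$ depend on $r$ and $\beta$
only through $r/\beta$. In all proofs we therefore take $\beta=1$ and call these
functions $\varphi$ and $\M$. We assume $\mu>1$ and put
\[
a=2\nu+1,\qquad
Tf(r)=\frac1{\Gamma(a)}\int_r^\infty(t^2-r^2)^{\nu}f(t)\dd t .
\]

The preliminary result below puts two known formulas side by side. The integrated form
\eqref{eq:parts} of the generalized Wendland function can be found in \cite{BFFP}.

\begin{lemma}\label{lem:rep}
Let $p(t)=(1-t/\delta)_+^{\mu-1}$ and $q(t)=e^{-t}$. Then $\varphi=Tp$ and $\M=Tq$ on
$[0,\infty)$.
\end{lemma}

\begin{proof}
For $x=r/\delta<1$ we have
\begin{equation}\label{eq:parts}
\GW_{\nu,\mu,\delta}(r)=\frac{\Gamma(\mu+a)}{\Gamma(\mu)\Gamma(a)}
\int_x^1(u^2-x^2)^{\nu}(1-u)^{\mu-1}\dd u .
\end{equation}
This is immediate for $\nu=0$, and it is \eqref{eq:gw} integrated by parts for $\nu>0$.
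The constant in front equals $\delta^a/\Gamma(a)$, so the substitution $t=\delta u$
gives $\varphi(r)=Tp(r)$. For $r\ge\delta$ both sides vanish.

For $r>0$, the substitution $t=ru$ in \eqref{eq:bessel} gives $\M(r)=Tq(r)$, by the
duplication formula $\Gamma(\nu+\frac12)\Gamma(\nu+1)=2^{-2\nu}\sqrt\pi\,\Gamma(a)$.
Also $Tq(0)=1=\M(0)$.
\end{proof}

We can now prove the main theorem of \cite{BCP}, with an explicit bound.

\begin{theorem}\label{thm:main}
For all $\nu\ge0$, $\beta>0$ and $\mu>1$,
\begin{equation}\label{eq:bound}
\sup_{r\ge0}\big|\varphi_{\nu,\mu,\beta}(r)-\M_{\nu+1/2,\beta}(r)\big|
\le\left(\frac{\mu+2\nu}{\mu-1}\right)^{2\nu+1}-1 .
\end{equation}
In particular, $\varphi_{\nu,\mu,\beta}\to\M_{\nu+1/2,\beta}$ uniformly on $[0,\infty)$
as $\mu\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:phi}, $\log\delta$ is the slope of the chord of $\log\Gamma$ over
$[\mu,\mu+a]$. By convexity it is at most the slope over $[\mu+a-1,\mu+a]$, which is
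$\log(\mu+2\nu)$. Hence $\delta\le\mu+2\nu$. Put
\[
\theta=\frac{\mu-1}{\mu+2\nu}\in(0,1),\qquad g(t)=e^{-\theta t}.
\]
Then $q\le g$, and $1-x\le e^{-x}$ gives $p(t)\le e^{-(\mu-1)t/\delta}\le g(t)$.

Let $f$ be $p$ or $q$, so that $g-f\ge0$ and, by Lemma~\ref{lem:rep}, $Tf(0)=1$. Since
$(t^2-r^2)^\nu\le t^{2\nu}$ for $t>r$,
\[
0\le T(g-f)(r)\le T(g-f)(0)=\theta^{-a}-1 .
\]
So $\varphi(r)=Tp(r)$ and $\M(r)=Tq(r)$ both lie below $Tg(r)$ and within
$\theta^{-a}-1$ of it. They differ by at most $\theta^{-a}-1$, which is
\eqref{eq:bound}.
\end{proof}

The two devices in this proof are classical. Bounding a ratio of gamma functions by
log-convexity is the method of Wendel \cite{Wendel}. That one-sided control suffices for
two densities of equal mass is the idea behind Scheff\'e's lemma \cite{Scheffe}, and
\cite{BCP} uses it for the spectral densities. Here it is applied to the beta and gamma
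densities $t^{2\nu}p(t)/\Gamma(a)$ and $t^{2\nu}q(t)/\Gamma(a)$, whose masses are known
without computation.

The convergence of the spectral densities is the main preliminary step in
\cite[Theorem~2]{BCP}. It now becomes a consequence, and it holds over all frequencies
(compare \cite[Proposition~4]{EBP}). We use the identity
\begin{equation}\label{eq:half}
T\big[e^{-t/2}\big](r)=2^{a}\M(r/2),
\end{equation}
which follows from $\M=Tq$ by a change of scale.

\begin{corollary}
Let $\nu\ge0$, $\beta>0$ and $d\ge1$. As $\mu\to\infty$, the spectral density of
$\varphi_{\nu,\mu,\beta}$ in $\R^d$ tends uniformly to that of $\M_{\nu+1/2,\beta}$.
\end{corollary}

\begin{proof}
For $\mu\ge2\nu+2$ we have $\theta\ge1/2$, so $0\le\varphi(r)\le Tg(r)\le2^a\M(r/2)$.
This majorant decays exponentially. By Theorem~\ref{thm:main} and dominated convergence,
$\varphi(\|\cdot\|)\to\M(\|\cdot\|)$ in $L^1(\R^d)$. Hence the Fourier transforms
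converge uniformly.
\end{proof}

\section{Exact speed of convergence}\label{sec:speed}

For large $\mu$, the right side of \eqref{eq:bound} behaves like $(2\nu+1)^2/\mu$. We
show that the order $1/\mu$ is exact and find the true constant.

The computation also covers the range $-1/2<\nu<0$ of \cite{BEF}. In that range we
define $\GW_{\nu,\mu,\delta}$ by \eqref{eq:parts} and $\varphi_{\nu,\mu,\beta}$ by
\eqref{eq:phi}, so that Lemma~\ref{lem:rep} and \eqref{eq:half} hold unchanged. This
agrees with the usual hypergeometric definition, since both expressions are analytic in
$\nu>-1/2$ and they coincide for $\nu>0$ \cite{Hubbert}.

\begin{proposition}\label{prop:rate}
Fix $\nu>-1/2$ and $\beta>0$. As $\mu\to\infty$, uniformly in $r\ge0$,
\[
\varphi_{\nu,\mu,\beta}(r)=\Big(1-\frac{r^2}{2\beta^2\mu}\Big)\M_{\nu+1/2,\beta}(r)+O(\mu^{-2}).
\]
Consequently,
\[
\sup_{r\ge0}\big|\varphi_{\nu,\mu,\beta}(r)-\M_{\nu+1/2,\beta}(r)\big|
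=\frac{c_\nu}{\mu}+O(\mu^{-2}),\qquad
c_\nu=\frac12\max_{x\ge0}x^2\M_{\nu+1/2,1}(x).
\]
\end{proposition}

\begin{proof}
Let $\mu$ be large. All implied constants depend only on $\nu$. Put
\[
\ell(t)=t^2-2(\nu+1)t,\qquad R=p-q+\frac{\ell q}{2\mu}.
\]
We claim that $R(t)=O(\mu^{-2}e^{-t/2})$ for all $t\ge0$. The expansion
$\Gamma(\mu+a)/\Gamma(\mu)=\mu^a\{1+a(a-1)/(2\mu)+O(\mu^{-2})\}$
\cite[\S5.11(iii)]{NIST} gives $\delta=\mu+\nu+O(\mu^{-1})$. For $t\le\sqrt\mu$,
Taylor's formula then gives
\[
t+\log p(t)
=t-(\mu-1)\left\{\frac t\delta+\frac{t^2}{2\delta^2}+O\Big(\frac{t^3}{\delta^3}\Big)\right\}
=-\frac{\ell(t)}{2\mu}+O\Big(\frac{1+t^3}{\mu^2}\Big).
\]
The right side is $O((1+t^2)/\mu)$, hence bounded on this range. Exponentiating, we get
$R(t)=O(\mu^{-2}(1+t^4)e^{-t})$, which proves the claim for $t\le\sqrt\mu$. For
$t>\sqrt\mu$ we use $p(t)\le e^{-(\mu-1)t/\delta}\le e^{-3t/4}$. It gives
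$R(t)=O(e^{-3t/4})=O(t^{-4}e^{-t/2})$, and the claim follows because $t^{-4}<\mu^{-2}$.

By the claim, \eqref{eq:half} and $\M\le1$, we have $TR(r)=O(\mu^{-2})$ uniformly in
$r$. Next, integrating
\[
\frac{\mathrm d}{\mathrm dt}\Big\{(t^2-r^2)^{\nu+1}e^{-t}\Big\}
=(t^2-r^2)^{\nu}\,\{r^2-\ell(t)\}\,e^{-t}
\]
over $(r,\infty)$ shows that $T(\ell q)(r)=r^2\M(r)$. Therefore
$TR(r)=\varphi(r)-\M(r)+r^2\M(r)/(2\mu)$, and both assertions follow.
\end{proof}

For $\nu=0,1,2$, the function $\M_{\nu+1/2,1}(x)$ equals $e^{-x}$, $(1+x)e^{-x}$ and
$(1+x+x^2/3)e^{-x}$. These give $c_0=2e^{-2}\approx0.2707$, $c_1\approx0.9065$ and
$c_2\approx1.593$. Table~\ref{tab:rate} compares $c_\nu/\mu$ with the errors computed
numerically in \cite{BCP}.

\begin{table}[h!]
\caption{Maximum absolute errors reported in \cite[Table~2]{BCP}, with the leading term
$c_\nu/\mu$ in parentheses.}\label{tab:rate}
\centering
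\begin{tabular}{cccc}
\toprule
 & $\mu=80$ & $\mu=320$ & $\mu=640$\\
\midrule
$\nu=0$ & 0.00340 (0.00338) & 0.00085 (0.00085) & 0.00042 (0.00042)\\
$\nu=1$ & 0.01121 (0.01133) & 0.00283 (0.00283) & 0.00141 (0.00142)\\
$\nu=2$ & 0.01940 (0.01991) & 0.00494 (0.00498) & 0.00248 (0.00249)\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:concl}

The reparameterized generalized Wendland model and the Mat\'ern model are the images of
a truncated power and of an exponential under one positive integral operator. Comparing
both functions with a slightly slower exponential proves the theorem of \cite{BCP} for
every $\nu\ge0$ and $\beta>0$, with an error bound valid for every $\mu>1$.

The comparison uses $\nu\ge0$ in an essential way, through the inequality
$(t^2-r^2)^\nu\le t^{2\nu}$. The later extension to $-1/2<\nu<0$ is recovered by the
longer argument of Proposition~\ref{prop:rate}. The hole effect models of \cite{EBP} are
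not treated here.

\end{document}
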